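# A short proof of the Klartag–Livshyts lower bound for Koldobsky's slicing inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klartag and Livshyts proved that the factor $\sqrt n$ in Koldobsky's slicing inequality for arbitrary measures is optimal. We give a short, elementary proof of their theorem, for all affine hyperplanes, in every dimension, and with an explicit constant. The body is a symmetric polytope with at most $6n$ vertices, and the measure is a finite average of centered Gaussian measures. No nets, rounding or concentration inequalities are used. A variant of the argument treats every codimension with the same polytope.

## 1. Introduction

We write $|A|$ for the volume of a set $A\subset\mathbb R^n$ and $|x|$ for the Euclidean norm of a vector. If a measure $\mu$ has a continuous density $f$ and $A$ lies in an affine hyperplane, then $\mu^+(A)=\int_A f$, where the integral is $(n-1)$-dimensional.

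Koldobsky [7] proved that for every origin-symmetric convex body $L\subset\mathbb R^n$ and every measure $\mu$ with an even continuous density,
$$\mu(L)\le 2\sqrt n\,|L|^{1/n}\max_{\xi\in S^{n-1}}\mu^+(L\cap\xi^\perp).$$
Klartag and Livshyts [6, Theorem 1.1] showed that the order $\sqrt n$ is optimal, even if non-central hyperplanes are allowed. We prove their theorem in the following form.

**Theorem 1.** *For every $n\ge1$ there are an origin-symmetric convex body $L\subset\mathbb R^n$ and a probability measure $\mu$ with an even, positive, smooth density such that, for all $\xi\in S^{n-1}$ and $t\in\mathbb R$,*
$$\mu^+\big(L\cap(\xi^\perp+t\xi)\big)\le \frac{C}{\sqrt n}\,\mu(L)\,|L|^{-1/n},\qquad C=4\cdot10^5 .$$
*Moreover, $L$ is a polytope with at most $6n$ vertices, and $\mu$ is a finite average of centered Gaussian measures.*

### Previous proofs

Klartag and Koldobsky [5] introduced the idea of placing a mixture of Gaussians on a random polytope. They obtained the inequality with an extra factor $\sqrt{\log\log n}$. Klartag and Livshyts [6] removed this factor by convolving about $\log^*n$ empirical measures of different sizes. Their proof uses random rounding, Hoeffding's inequality, and estimates for spherical marginals that are precise enough to be iterated. It also uses the Khatri–Šidák and Blaschke–Santaló inequalities.

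Simpler one-scale constructions were given by Haddad [3] and by Koldobsky and Zvavitch [8], but both lose a factor $\sqrt{\log n}$. For its sharp result, [8] uses [6] as a black box. Haddad also treated central sections of codimension $k$, with the bound $(C\sqrt{k\log n/n})^k$.

Recently J. Tao [10, Section 3] improved this to $(C\sqrt{k/n})^k$ for $1\le k\le n/2$. The case $k=1$ is the only other proof of the sharp order that I know. It uses random rounding, convolution of empirical measures at several scales, and Maurey's covering lemma.

### What is new

The inequality in Theorem 1 belongs to [6]. The contribution here is the proof, together with the simple form of the example.

The constructions above approximate a rotation-invariant measure by an empirical measure, with small error in all directions at once. This takes many more than $n$ points, which makes their convex hull too large. The several scales are needed to repair that loss.

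We approximate nothing. We take a single family of $3n$ vectors and require only that, in each direction, a third of them have a component bounded away from zero. We then add these vectors in random order, with Gaussian coefficients whose sizes decay geometrically. In any given direction, the first useful vector already bounds the density of the marginal, and the waiting time for that vector has a geometric tail.

Sections 2 and 3 contain the whole proof. Beyond basic facts about polytopes and Gaussian variables, it uses only the union bound and Markov's inequality. Section 4 is a supplement. It recovers Tao's bound for section integrals, for all affine subspaces and with one body serving every $k$.

## 2. The polytope

Throughout, $\delta=1/110$.

**Lemma 2.** *There are vectors $v_1,\dots,v_{3n}\in\mathbb R^n$ with the following properties.*

*(a) For every $\xi\in S^{n-1}$, at least $n$ indices $i$ satisfy $|\langle v_i,\xi\rangle|\ge\delta$.*

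*(b) The polytope $K=\operatorname{conv}\{\pm v_1,\dots,\pm v_{3n}\}$ satisfies $|K|^{1/n}\le 54/\sqrt n$.*

Facts of this kind are classical. Part (a) is in the spirit of Kashin [4] and Figiel–Lindenstrauss–Milman [1]. We prove it by the polar form of the usual facet-counting argument for random polytopes, which goes back to Rényi and Sulanke [9]. Part (b) is the standard volume estimate for Gluskin's polytopes [2].

*Proof.* Let the $v_i$ be independent standard Gaussian vectors. Almost surely, any $n$ of them are linearly independent. We show that (a) fails with probability less than $1/2$ and (b) fails with probability at most $1/2$.

**(a)** Suppose that (a) fails for some $\xi$. Then there is a set $I$ of $2n$ indices such that $\xi/\delta$ belongs to the bounded polytope
$$P_I=\{x\in\mathbb R^n:\ |\langle v_i,x\rangle|\le1\ \text{ for all } i\in I\}.$$
Hence $P_I$ has a vertex $x$ with $|x|\ge1/\delta$. Being a vertex, $x$ is the unique solution of a system
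$$\langle v_j,x\rangle=\varepsilon_j\qquad(j\in J),\tag{1}$$
where $J\subset I$ has $n$ elements and $\varepsilon\in\{-1,1\}^J$. There are at most $3^{3n}2^n=54^n$ triples $(I,J,\varepsilon)$.

Now fix a triple and condition on $(v_j)_{j\in J}$. This determines the solution $x$ of (1). The $n$ variables $\langle v_i,x\rangle$, $i\in I\setminus J$, are then independent centered Gaussians with standard deviation $|x|$. If $|x|\ge1/\delta$, each lies in $[-1,1]$ with probability at most $2\delta/\sqrt{2\pi}<\delta$. So the event that $|x|\ge1/\delta$ and $x\in P_I$ has probability at most $\delta^n$. By the union bound, (a) fails with probability at most $(54\delta)^n<1/2$.

**(b)** By Carathéodory's theorem, applied in a facet, every boundary point of $K$ is a convex combination of at most $n$ of the points $\pm v_i$. Hence $K$ is the union of the $\binom{3n}{n}\le8^n$ cross-polytopes $\operatorname{conv}\{\pm v_j:j\in J\}$, where $J$ has $n$ elements. Such a cross-polytope has volume $2^n|\det(v_j)_{j\in J}|/n!$.

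The $n!$ terms in the expansion of this determinant are orthonormal random variables, so $\mathbb E|\det|\le(\mathbb E\det^2)^{1/2}=\sqrt{n!}$. Since $n!\ge(n/e)^n$ and $16\sqrt e<27$,
$$\mathbb E|K|\le\frac{16^n}{\sqrt{n!}}\le\Big(\frac{27}{\sqrt n}\Big)^n .$$
By Markov's inequality, (b) fails with probability at most $2^{-n}\le1/2$. ∎

From now on the vectors $v_i$ are fixed. By (a) they span $\mathbb R^n$, so $K$ is the unit ball of a norm $\|\cdot\|_K$. Clearly $\|v_i\|_K\le1$.

## 3. Proof of Theorem 1

Let $\sigma$ be a uniformly random permutation of $\{1,\dots,3n\}$. Let $Z_1,\dots,Z_{3n}$ be standard Gaussian variables, independent of each other and of $\sigma$. Put $L=8K$, and let $\mu$ be the law of
$$X=\sum_{j=1}^{3n}\Big(\frac34\Big)^{j-1}Z_j\,v_{\sigma(j)} .$$
Given $\sigma$, the vector $X$ is a centered Gaussian vector. It is non-degenerate because the $v_i$ span $\mathbb R^n$. Call its density $f_\sigma$. The density of $\mu$ is the average of the $(3n)!$ functions $f_\sigma$, so it is even, positive and smooth.

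**The mass of $L$.** By the triangle inequality,
$$\mathbb E\|X\|_K\le\sum_{j=1}^{3n}\Big(\frac34\Big)^{j-1}\mathbb E|Z_j|\le4 .$$
Markov's inequality gives $\mu(L)\ge1/2$.

**The sections.** Fix $\xi\in S^{n-1}$ and $t\in\mathbb R$. Call an index $i$ *good* if $|\langle v_i,\xi\rangle|\ge\delta$, and let $\tau$ be the first $j$ for which $\sigma(j)$ is good. By (a), at least $n$ of the $3n$ indices are good. As long as no good index has appeared, the next one is therefore good with conditional probability at least $1/3$. Thus
$$\mathbb P(\tau\ge j)\le(2/3)^{j-1}.$$

Given $\sigma$, the variable $\langle X,\xi\rangle$ is a centered Gaussian. Denote its standard deviation by $s_\sigma$. Keeping only the term $j=\tau$ in its variance gives $s_\sigma\ge\delta\,(3/4)^{\tau-1}$. The integral of $f_\sigma$ over $\xi^\perp+t\xi$ is the density of this Gaussian variable at $t$, so
$$\int_{\xi^\perp+t\xi}f_\sigma=\frac{e^{-t^2/(2s_\sigma^2)}}{\sqrt{2\pi}\,s_\sigma}\le\frac{(4/3)^{\tau-1}}{\sqrt{2\pi}\,\delta}.$$
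Averaging over $\sigma$, we get
$$\mu^+(\xi^\perp+t\xi)\le\frac1{\sqrt{2\pi}\,\delta}\sum_{j\ge1}\Big(\frac43\cdot\frac23\Big)^{j-1}=\frac{9}{\sqrt{2\pi}\,\delta}<400 .$$

**Conclusion.** By (b), $|L|^{1/n}\le432/\sqrt n$. Therefore
$$\frac{\mu^+\big(L\cap(\xi^\perp+t\xi)\big)\,|L|^{1/n}}{\mu(L)}\le\frac{400\cdot432\cdot2}{\sqrt n}<\frac{4\cdot10^5}{\sqrt n}.$$
This proves Theorem 1. ∎

## 4. Supplement: every codimension

With different random coefficients, the same polytope works in all codimensions. The case $k=1$ below is a second short proof of the Klartag–Livshyts inequality.

**Theorem 3.** *Let $K$ be the polytope of Lemma 2, and let $1\le k<n$. There is a probability measure $\mu$ with an even, positive, continuous density $f$ such that, for every affine subspace $F$ of codimension $k$,*
$$\int_F f\le\Big(C\sqrt{k/n}\Big)^k\mu(K)\,|K|^{-k/n},\qquad C=4\cdot 10^5.$$

*Proof.* The inequality is unchanged when the body and the measure are dilated together. So it suffices to prove it with $L=14kK$ in place of $K$.

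Let $Y_1,\dots,Y_{3n}$ be independent, each the difference of two independent gamma variables with shape $k/n$ and scale $1$. Such a gamma variable has mean $k/n$ and characteristic function $(1-\mathrm is)^{-k/n}$. Hence
$$\mathbb E|Y_j|\le 2k/n,\qquad \mathbb Ee^{\mathrm isY_j}=(1+s^2)^{-k/n}.$$
Let $G$ be an independent standard Gaussian vector in $\mathbb R^n$, and choose $\eta>0$ with $\eta\,\mathbb E\|G\|_K\le1$. Let $\mu$ be the law of
$$X=\eta G+\sum_{j=1}^{3n}Y_jv_j .$$
It is a symmetric probability measure convolved with a Gaussian, so its density $f$ is even, positive and continuous. Also $\mathbb E\|X\|_K\le1+6k\le7k$, so $\mu(L)\ge1/2$ by Markov's inequality.

By (a), for every $y\in\mathbb R^n$,
$$0\le\mathbb Ee^{\mathrm i\langle X,y\rangle}\le\prod_{j=1}^{3n}\big(1+\langle v_j,y\rangle^2\big)^{-k/n}\le\big(1+\delta^2|y|^2\big)^{-k}.$$

Write $F=z+E^\perp$, where $E$ is a $k$-dimensional linear subspace and $z\in E$. By Tonelli's theorem, the function $z\mapsto\int_{z+E^\perp}f$ is a density of the orthogonal projection of $X$ onto $E$. At every point it equals the convolution of a probability measure on $E$ with a Gaussian density, so it is continuous. Fourier inversion on $E$ gives
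$$\int_Ff\le\frac1{(2\pi)^k}\int_E\frac{dy}{(1+\delta^2|y|^2)^{k}}\le\frac1{(2\pi\delta)^k}\int_{\mathbb R^k}\min\{1,|y|^{-2k}\}\,dy=\frac{2\omega_k}{(2\pi\delta)^k}.$$
Here $\omega_k\le(2\pi e/k)^{k/2}$ is the volume of the Euclidean unit ball in $\mathbb R^k$. Thus $\int_Ff\le2(73/\sqrt k)^k$.

By (b), $|L|^{1/n}\le756k/\sqrt n$. Therefore
$$\frac{|L|^{k/n}}{\mu(L)}\int_Ff\le4\Big(73\cdot756\sqrt{k/n}\Big)^k\le\Big(C\sqrt{k/n}\Big)^k .$$
This proves Theorem 3. ∎
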